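\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\deh}{\mathrm{d}}
\newcommand{\Os}{\mathcal{O}_*}
\newcommand{\bigo}{\mathcal{O}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title[Normal form for Fermi-Ulam models]{A short proof of the normal form for\\ piecewise smooth Fermi-Ulam models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the De Simoi--Dolgopyat normal form for a Fermi-Ulam ping pong whose wall velocity has one jump
per period. In a frame where the wall is at rest the jump is an exact linear kick, and the rest of the period is
described by two explicit approximate integrals. No expansion of the collision map is needed. The coordinates we obtain
are exactly symplectic, and the remainder is estimated together with its derivatives of all orders.
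\end{abstract}
\maketitle

\section{History and introduction}

This note concerns the high energy motion of a ball between two heavy walls, one at rest and the other moving
periodically. Ulam \cite{U} proposed this system to test Fermi's mechanism for the acceleration of cosmic rays \cite{F}.
What happens depends on the regularity of the wall. For sufficiently smooth motions every orbit has bounded energy (see
\cite{P,LL}), while Zharnitsky \cite{Z1} found unbounded orbits for a piecewise linear motion. De Simoi and Dolgopyat
\cite{DD} then treated all motions whose velocity has one jump per period. Their main result, \cite[Theorem 1]{DD}, says
that at high energy the dynamics over one period is a sawtooth map, plus an explicit correction, plus a remainder which
is small in $C^5$. Their results on escaping orbits rest on this normal form, and so does the high energy analysis in
\cite{DD2}.

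The proof in \cite{DD} goes collision by collision. It expands the flight time to third order, checks by a Taylor
expansion that a proposed adiabatic invariant changes by $\bigo(v^{-3})$ in one flight, and iterates. A second group of
expansions handles the flight which crosses the singularity. The later derivations for related models that we know of
\cite{Zh,KZ,DZ} follow the same scheme.

We work instead with the flow, in a frame where the wall does not move. There the collisions disappear, and the jump of
the wall velocity becomes a kick that is computed exactly in one line. The expansions are replaced by the
differentiation of two explicit functions, and the bounds on derivatives by one application of Gronwall's inequality.

The tools are not new. The change of frame is classical: see Berry and Klein \cite{BK}, \v{S}eba \cite{S} for the
quantum ping pong, and Zharnitsky \cite{Z1,Z2} for the classical one. Taking the fast angle as the independent variable
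is a standard device in boundedness problems, see \cite{LL,Z2}. Averaging in continuous time for a ball between smoothly
moving walls, with corrections that are continuous in the phase, was justified with $C^0$ estimates by Gorelyshev and
Neishtadt \cite{GN}. Our contribution is to combine these ideas into a proof of the full normal form. The proof uses
only calculus and basic facts on ordinary differential equations.

\section{Results}

Let $\ell(t)>0$ be the distance between the walls. We assume that $\ell$ is continuous, $1$-periodic and $C^\infty$ on
$[0,1]$, so that its derivatives may jump at integer times only. A collision with the moving wall is described by its
time $t$ modulo $1$ and by the outgoing speed $v$. For large $v$ the collision map $f(t,v)=(t',v')$ is determined by
\[
v\,(t'-t)=\ell(t)+\ell(t'),\qquad v'=v-2\dot\ell(t'),
\]
and its invariant area form is $\omega=(v+\dot\ell(t))\,\deh t\wedge\deh v$. A collision at an integer time is assigned
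to the period which begins at that time, and uses the right derivative of $\ell$.

Let $R$ be the strip between the line $\{t=0\}$ and its image under $f$. It consists of the collisions which come first
in their period. Let $F$ be the first return map of $f$ to $R$. As in \cite{DD}, everything below refers to
sufficiently large $v$. Put $\ell_0=\ell(0)$, $\dot\ell^\pm=\dot\ell(0^\pm)$, $\ddot\ell^\pm=\ddot\ell(0^\pm)$ and
\[
\cJ=\int_0^1\frac{\deh t}{\ell(t)^2},\qquad
\Delta=\cJ\ell_0(\dot\ell^+-\dot\ell^-),\qquad
\Delta_1=\tfrac12\cJ^2\ell_0^3(\ddot\ell^+-\ddot\ell^-).
\]

\begin{thm}\label{t_main}
There are smooth coordinates $(\tau,I)$ on $R$, with $I=\frac12\cJ\ell_0v+\bigo(1)$, in which $F=\hat F+F_1+r$, where
\begin{align*}
\hat F(\tau,I)&=\bigl(\bar\tau,\ I+\Delta(\bar\tau-1/2)\bigr),\qquad \bar\tau=\tau-I \bmod 1\in[0,1),\\
F_1(\tau,I)&=I^{-1}\bigl(0,\ \Delta_1((\bar\tau-1/2)^2-1/12)\bigr).
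\end{align*}
The remainder $r$ is smooth on each continuity domain $\{n-1<I-\tau\le n\}$ of $\hat F$, and for every multi-index
$\alpha$, including $\alpha=0$,
\[
|\partial^\alpha r|\le C_\alpha I^{-2}
\]
with $C_\alpha$ independent of $n$. Finally $\deh\tau\wedge\deh I=\frac{\cJ}{4}\,\omega$. In particular
$\deh\tau\wedge\deh I=\omega$ if the unit of length is chosen so that $\cJ=4$.
\end{thm}

\begin{rmk}
This is \cite[Theorem 1]{DD}, where the bound is stated for $|\alpha|\le5$. Changing the unit of length does not affect
$\Delta$, $\Delta_1$ or $\cJ\omega$. A normalization of $\omega$ is implicit in \cite{DD} too: the coordinates used there
are $vt/(2\ell_0)$ and $\cJ\ell_0v/2$ to leading order, which gives the same factor $\cJ/4$.
\end{rmk}

\section{The first return map}

We first stop the wall (Lemma \ref{l_stop}), then follow the ball for one period (Lemma \ref{l_period}), and finally
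choose the coordinates. We use the Bernoulli polynomials
\[
B_1(q)=q-\tfrac12,\qquad B_2=B_1^2-\tfrac1{12},\qquad B_3=B_1^3-\tfrac14B_1,
\]
which satisfy $B_2'=2B_1$ and $B_3'=3B_2$. Let $\beta_i$ be the $1$-periodic function equal to $B_i$ on $(0,1]$. Note
that $\beta_2$ and $\beta_3$ are continuous and that $\beta_2$ is even.

\subsection{Stopping the wall}
Define a new time $s\in[0,1]$ and a smooth function $W$ by
\[
s(t)=\cJ^{-1}\int_0^t\ell^{-2},\qquad W(s(t))=\cJ^2\ell(t)^3\ddot\ell(t)\qquad(0\le t\le1).
\]
Then $W(0)-W(1)=2\Delta_1$. Extend $W$ to a smooth function on $\mathbb R$ with compact support.

\begin{lem}\label{l_stop}
There are smooth coordinates $(a,p)$ on $R$, ranging over $0\le a<1$ and large $p$, with
$p=\frac12\cJ\ell_0v+\bigo(1)$ and $\deh a\wedge\deh p=\frac\cJ4\omega$, in which $F$ has the following description.
Solve
\begin{equation}\label{e_ode}
\frac{\deh s}{\deh q}=\frac1u,\qquad \frac{\deh u}{\deh q}=-\frac{W(s)\beta_1(q)}{u},\qquad s(-a)=0,\quad u(-a)=p,
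\end{equation}
and write the value of $q$ at which $s=1$ as $n-\bar a$, with $n\in\mathbb Z$ and $0\le\bar a<1$. Then
$F(a,p)=(\bar a,\bar p)$, where
\begin{equation}\label{e_kick}
\bar p=u(n-\bar a)+\Delta B_1(\bar a).
\end{equation}
\end{lem}

\begin{proof}
Let $w$ be the speed of the ball. Let $x$ be its distance from the fixed wall, taken with a minus sign while the ball
approaches that wall. Then $\dot x=w$ and $\dot w=0$, except at collisions with the moving wall, where $(x,w)$ jumps from
$(\ell,w)$ to $(-\ell,w-2\dot\ell)$. If $N$ is the number of these collisions during $[0,t)$, put
\[
q=N-\frac12+\frac{x}{2\ell},\qquad u=\frac\cJ2\,(\ell w-\dot\ell x).
\]
Both $q$ and $u$ are continuous at collisions, and $x=2\ell\beta_1(q)$. Between collisions
\[
\dot q=\frac{u}{\cJ\ell^2},\qquad \dot u=-\cJ\ell\ddot\ell\,\beta_1(q),
\]
that is, $\deh q/\deh s=u$ and $\deh u/\deh s=-W(s)\beta_1(q)$. Hence $u$ changes by $\bigo(1)$ in a period. At high
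energy it stays large, so we can take $q$ as the independent variable. This gives \eqref{e_ode}, with $(a,p)$ defined as
the value of $(-q,u)$ at $t=0^+$.

At $t=1$ we have $N=n$ and $x=-2\ell_0B_1(\bar a)$. Replacing $\dot\ell^-$ by $\dot\ell^+$ in the definition of $u$ adds
$-\frac\cJ2(\dot\ell^+-\dot\ell^-)x=\Delta B_1(\bar a)$, which is \eqref{e_kick}.

It remains to regard $(a,p)$ as coordinates on $R$. The state $(x,w)$ of a fast ball at time $0$ and its next collision
$(t,v)\in R$ determine each other through $w=v+2\dot\ell(t)$ and $x=\ell(t)-tw$. This correspondence is smooth, and
\[
\deh a\wedge\deh p=-\tfrac\cJ4\,\deh x\wedge\deh w=\tfrac\cJ4\,(w-\dot\ell(t))\,\deh t\wedge\deh w=\tfrac\cJ4\,\omega\neq0 .
\]
The estimate for $p$ is immediate from the definition of $u$.
\end{proof}

\subsection{One period of the motion}
From now on $n$ is a large integer. We write $\psi=\Os(n^{-j})$ if $\psi$ and each of its partial derivatives is
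$\bigo(n^{-j})$, with constants independent of $n$. We write $\psi_1\approx\psi_2$ if $\psi_1-\psi_2=\Os(n^{-2})$. Such
estimates can be multiplied. By the chain rule, they survive the substitution of functions whose derivatives of positive
order are bounded. We shall use two consequences.
\begin{enumerate}
\item[(i)] If $u=n+\Os(1)$, then $u^{-j}=\Os(n^{-j})$ and $1/u\approx1/n$.
\item[(ii)] Suppose that $z(y)$ solves $z=z_0(y)+\rho(y,z)$, where $\rho\approx0$ and the derivatives of positive order
of $z_0$ are bounded. Then $z\approx z_0$. Indeed $|\partial_z\rho|<1/2$, so implicit differentiation bounds the
derivatives of $z$ one after another, and therefore $\rho(y,z(y))\approx0$.
\end{enumerate}
Put
\[
E=E(a,p)=p+\frac{W(0)B_2(a)}{2n}.
\]

\begin{lem}\label{l_period}
For $a,b\in[0,1]$ and $|p-n|\le3$, let $(\sigma,\nu)$ be the value at $q=n-b$ of the solution $(s,u)$ of \eqref{e_ode}.
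Then $\sigma$ and $\nu$ are smooth functions of $(a,b,p)$, and
\begin{equation}\label{e_period}
\nu+\frac{W(\sigma)B_2(b)}{2n}\approx E,\qquad\qquad \sigma E\approx n+a-b .
\end{equation}
\end{lem}

\begin{proof}
We begin with rough bounds. Since $|\deh(u^2)/\deh q|\le\sup|W|$, on $[-a,n-b]$ we have $u^2=n^2+\bigo(n)$. Thus
$u=n+\bigo(1)$ and $s=\bigo(1)$.

To differentiate with respect to the endpoints, parametrize $[-a,n-b]$ by $\lambda\in[-1,n]$. Let $q(\lambda)$ be the
piecewise affine function which takes the values $-a,\,0,\,n-1,\,n-b$ at the nodes $-1,\,0,\,n-1,\,n$. For
$\lambda\in(j,j+1)$, $j\in\mathbb Z$, the point $q(\lambda)$ stays in $[j,j+1]$ whatever $a$ and $b$ are, so we may read
$\beta_i(q)$ as the polynomial $B_i(q-j)$. The system becomes
\[
\partial_\lambda(s,u)=\frac{\partial_\lambda q}{u}\,\bigl(1,\,-W(s)\beta_1(q)\bigr),\qquad (s,u)|_{\lambda=-1}=(0,p).
\]
It is smooth on each of these unit intervals, so the solution depends smoothly on $(a,b,p)$. For $u\ge n/2$ the right
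hand side is $\Os(n^{-1})$ as a function of $(s,u,a,b)$, uniformly in $\lambda$.

Let $Y$ be a derivative of $(s,u)$ of order $k\ge1$ with respect to $(a,b,p)$. If the derivatives of orders
$1,\dots,k-1$ are bounded, differentiating the system gives $|\partial_\lambda Y|\le C_k(1+|Y|)/n$. Initially $|Y|\le1$,
and the interval has length $n+1$, so $Y$ is bounded by Gronwall's inequality. By induction,
\begin{equation}\label{e_rough}
s=\Os(1),\qquad u=n+\Os(1)
\end{equation}
as functions of $(a,b,p)$, uniformly in $\lambda$.

Now consider, along the solution, the two functions
\[
K=u+\frac{W\beta_2}{2u}-\frac{W'\beta_3}{6u^2},\qquad\qquad L=q-sK+\frac{W\beta_3}{6u^2},
\]
where $W=W(s)$ and $\beta_i=\beta_i(q)$. They are continuous in $q$. Differentiating by means of \eqref{e_ode},
$\beta_2'=2\beta_1$ and $\beta_3'=3\beta_2$, we find for $q\notin\mathbb Z$
\begin{align*}
\frac{\deh K}{\deh q}&=\frac{3W^2\beta_1\beta_2-W''\beta_3}{6u^3}-\frac{WW'\beta_1\beta_3}{3u^4},\\
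\frac{\deh L}{\deh q}&=-s\,\frac{\deh K}{\deh q}+\frac{W'\beta_3}{3u^3}+\frac{W^2\beta_1\beta_3}{3u^4}.
\end{align*}
Every term carries a factor $u^{-3}$. By \eqref{e_rough} and (i), $\partial_\lambda K$ and $\partial_\lambda L$ are
$\Os(n^{-3})$ uniformly in $\lambda$. Integrating over $[-1,n]$ shows that the total changes of $K$ and $L$ are
$\Os(n^{-2})$. Again by \eqref{e_rough} and (i), their values at the two ends are
\begin{align*}
K&\approx E, & L&\approx-a &&\text{at }q=-a,\\
K&\approx\nu+\frac{W(\sigma)B_2(b)}{2n}, & L&\approx n-b-\sigma K &&\text{at }q=n-b.
\end{align*}
Comparing the values of $K$ gives the first relation in \eqref{e_period}. Comparing the values of $L$, and using
$\sigma=\Os(1)$, gives the second.
\end{proof}

\subsection{The normal form}
\begin{proof}[Proof of Theorem \ref{t_main}]
We first compute $F$ in the coordinates $(a,p)$. Write the second relation in \eqref{e_period} as
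\begin{equation}\label{e_time}
(\sigma-1)E=n+a-b-E+\rho(a,b,p),\qquad\rho\approx0 .
\end{equation}
For $b=0$ the right hand side is strictly decreasing in $p$ and changes sign on $[n-3,n+3]$. By (ii), its zero is
\[
\gamma_n(a)=n+a-\frac{W(0)B_2(a)}{2n}+e_n(a),\qquad e_n\approx0 .
\]
So for $|p-n|\le3$ the solution of \eqref{e_ode} satisfies $s(n)\ge1$ if and only if $p\le\gamma_n(a)$. The sets
\[
D_n=\{\gamma_{n-1}(a)<p\le\gamma_n(a)\}
\]
partition the high energy part of $R$, and on $D_n$ we have $s(n-1)<1\le s(n)$. Hence on $D_n$ the integer in Lemma
\ref{l_stop} is $n$, and $b=\bar a$ solves $\sigma=1$. Now \eqref{e_time} and (ii) give $\bar a$, and then
\eqref{e_kick} and the first relation in \eqref{e_period} give $\bar p$:
\begin{equation}\label{e_map}
\bar a\approx a-E+n,\qquad \bar p\approx E-\frac{W(1)B_2(\bar a)}{2n}+\Delta B_1(\bar a)\qquad\text{on }D_n.
\end{equation}

Next we include the curves $\gamma_n$ in a smooth family and take symplectic coordinates adapted to it. Fix a smooth
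function $\chi$ supported in $(-1,1)$ with $\chi(0)=1$. For large real $\kappa$ put
\begin{equation}\label{e_family}
\gamma(a,\kappa)=\kappa+a-\frac{W(0)B_2(a)}{2\kappa}+\sum_m\chi(\kappa-m)\,e_m(a).
\end{equation}
Then $\gamma(a,n)=\gamma_n(a)$. For $\kappa=n+\bigo(1)$ we have
\[
\gamma\approx\kappa+a-\frac{W(0)B_2(a)}{2n},\qquad \partial_\kappa\gamma\approx1 .
\]
Since $\partial_\kappa\gamma>0$, the equations
\[
p=\gamma(a,\kappa),\qquad \tau=\int_0^a\partial_\kappa\gamma(a',\kappa)\,\deh a',\qquad I=\kappa+\tau
\]
define smooth coordinates $(\tau,I)$ on $R$, and
\[
\deh\tau\wedge\deh I=\deh\tau\wedge\deh\kappa=\partial_\kappa\gamma\;\deh a\wedge\deh\kappa
=\deh a\wedge\deh p=\tfrac\cJ4\,\omega .
\]
On any region $p=n+\bigo(1)$ we have $\kappa+a\approx E$ by (ii), so
\begin{equation}\label{e_coord}
\tau\approx a,\qquad I\approx E(a,p).
\end{equation}
In particular $I=\frac12\cJ\ell_0v+\bigo(1)$. Also, the change of coordinates and its inverse have bounded derivatives
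of every positive order, so $\approx$ means the same in both systems. Finally $D_n=\{n-1<I-\tau\le n\}$, so that
$\bar\tau=\tau-I+n$ on $D_n$.

By \eqref{e_map} we have $\bar a=\Os(1)$ and $\bar p=n+\Os(1)$ on $D_n$. Thus \eqref{e_coord} applies both at $(a,p)$ and
at its image $(\bar a,\bar p)$. Combining it with \eqref{e_map} and $W(0)-W(1)=2\Delta_1$, we obtain
\begin{align*}
\tau\circ F&\approx\bar a\approx\tau-I+n=\bar\tau,\\
I\circ F&\approx\bar p+\frac{W(0)B_2(\bar a)}{2n}
\approx I+\Delta B_1(\bar a)+\frac{\Delta_1}{n}B_2(\bar a)
\approx I+\Delta B_1(\bar\tau)+\frac{\Delta_1}{I}B_2(\bar\tau).
\end{align*}
This says that $F-\hat F-F_1=\Os(n^{-2})$ on $D_n$. Since $I=n+\bigo(1)$ there, the theorem is proved.
\end{proof}

\begin{rmk}
The sum in \eqref{e_family} serves only to make the discontinuity lines of $F$ and $\hat F$ coincide exactly. If it is
dropped, the coordinates are explicit, with $\tau=a+W(0)B_3(a)/(6\kappa^2)$ ranging exactly over $[0,1)$. The same proof
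then gives the normal form branch by branch, that is, with $\bar\tau=\tau-I+n$ on $D_n$.
\end{rmk}

\section{Conclusions}

In the frame of the wall each term of the normal form has a visible origin. The shear is free motion on a circle. The
term $\Delta B_1$ is the jump of the momentum $u$ caused by the jump of $\dot\ell$. The term $\Delta_1B_2/I$ is the jump
of the correction $W\beta_2/(2u)$ caused by the jump of $\ddot\ell$. At a collision $\beta_2=1/6$ and $\beta_3=0$, so
\[
K=\frac\cJ2\Bigl(\ell v+\ell\dot\ell+\frac{\ell^2\ddot\ell}{3v}\Bigr)+\bigo(v^{-2}),
\]
which recovers the adiabatic invariant of \cite{DD}. We have dealt only with the normal form. For its consequences in the
elliptic and hyperbolic regimes we refer to \cite{DD,DD2}.

\end{document}
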